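\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{identity}[theorem]{Identity}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\def\A{{\mathcal A}}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\R{{\mathcal R}}
\def\f{\varphi}
\def\e{\varepsilon}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\Dom{\operatorname{Dom}}

\title{The local modular Hamiltonian dominates the energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sharp lower bound for the vacuum modular Hamiltonian of a double cone, valid in every translation covariant Quantum Field Theory with positive energy. For concentric double cones of radii $r<R$ it reads $\log\Delta_r-\log\Delta_R\geq\pi(R-r)P_0$, with $P_0$ the Hamiltonian. Off centre, the constant is the parabolic weight of the free massless field, which is thus extremal among all theories. We then prove an entropy version for arbitrary states: the vacuum relative entropy in a ball grows with the radius at a rate of at least $\pi$ times the least energy needed to prepare the state there. This is a converse to the Bekenstein bound. It extends to bounded regions an inequality that, for half-spaces, underlies the Quantum Null Energy Condition. We also obtain an improvement in the presence of a mass gap, and a version for thermal states.
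\end{abstract}

\section{Introduction}
This paper gives a lower bound for the vacuum modular Hamiltonian of a bounded region. The bound holds in every Quantum Field Theory, interacting or not, and the free massless field shows that it cannot be improved.

\smallskip\noindent
{\it Background.} Let $\A(O)$ be the von Neumann algebra of a region $O$ of the Minkowski spacetime $\mathbb R^{d+1}$, and $\Delta_O$ its modular operator in the vacuum state $\omega$. The modular Hamiltonian $\log\Delta_O$ is known for wedges \cite{BW}, and for double cones in conformal theories \cite{HiL,BGL}. Longo and Morsella \cite{LM} wrote it out for the free massless scalar field. They found that the entropy of a wave packet $\Phi$ in the ball $B_R$ is
\begin{equation}\label{LMf}
S_\Phi(R)=\pi\int_{B_R}\frac{R^2-|\by|^2}{R}\,\langle T_{00}\rangle_\Phi\,d\by+\frac{\pi(d-1)}{2R}\int_{B_R}\Phi^2\,d\by\, ,
\end{equation}
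and they asked whether the parabolic weight has a deeper origin.

Without conformal symmetry the problem is hard even for free fields: see the numerical study \cite{BCM} and the recent solution for a massive field on an interval \cite{AF}. For a general theory, one knows that $\log\Delta_O$ decreases as $O$ grows, and that it resembles a boost generator near the edge of $O$ \cite{Fr}. There is also an upper bound. Longo \cite{Lo} proved the following form of the Bekenstein bound \cite{Be,Ca}: a state of energy $E$ localised in a ball of radius $R$ has vacuum relative entropy at most $2\pi RE$ there. Further estimates are in \cite{HLM,CMS}. We are concerned with the opposite question: must the modular Hamiltonian of a bounded region detect the energy in that region?

\smallskip\noindent
{\it The lower bound.} We assume only isotony, translation covariance, the spectrum condition and the Reeh--Schlieder property. Let $O$ be the double cone over $B_R$, and $O_1$ the one over a ball of radius $r$ and centre $\bx$, with $|\bx|<R-r$. We shall prove that, as quadratic forms,
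\begin{equation}\label{main1}
\log\Delta_{O_1}-\log\Delta_O\ \geq\ \pi\,\frac{(R-r)^2-|\bx|^2}{R-r}\;P_0\, .
\end{equation}
The constant is optimal for every $R$, $r$ and $\bx$ (Theorem \ref{net1} and Proposition \ref{sharp}). As $r\to0$ it becomes the weight in \eqref{LMf}. So the parabola has a model independent meaning: it is the least modular energy per unit of energy that any theory can assign to a small excitation at $\bx$. If there is a mass gap $m$, then for $\bx=0$ we may replace $P_0$ by $P_0+m$ on the orthogonal complement of the vacuum.

Consider the state obtained from the vacuum by a unitary localised in $B_r$, and let $E$ be its energy. In a local theory, \eqref{main1} and Longo's bound give
\[
\pi(R-r)E\ \leq\ S(R)\ \leq\ 2\pi RE\, ,
\]
where $S(R)$ is its vacuum relative entropy in $B_R$. For large balls this determines the entropy within a factor of two.

\smallskip\noindent
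{\it Entropy and energy.} Our main result concerns arbitrary states, localised or not. Let $S_\f(R)$ be Araki's relative entropy of a normal state $\f$, with respect to the vacuum, in the double cone over $B_R$. Let $E_\f(R)$ be the least energy with which $\f$ can be reproduced in that region, to arbitrary accuracy, by global states. Then (Theorem \ref{net2})
\begin{equation}\label{main2}
S_\f(R)\ \geq\ S_\f(r)+\pi\int_r^R E_\f(\rho)\,d\rho\, ,\qquad 0<r<R\, .
\end{equation}
Again the constant $\pi$ is optimal. Thus the monotonicity of the relative entropy holds with an energy term as remainder. In particular, finite relative entropy in a ball forces finite energy in every smaller concentric ball. In a thermal state at inverse temperature $\beta$ there is a similar inequality, with the free energy in place of the energy and $\beta\tanh(\pi(R-r)/\beta)$ in place of $\pi(R-r)$ (Theorem \ref{kms}).

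\smallskip\noindent
{\it Earlier work and method.} Behind \eqref{main1} and \eqref{main2} is an abstract situation: a one-parameter group with positive generator $P$ keeps a small algebra inside a larger one for a \emph{finite} interval of time. The closest known results concern a half-line of time. For a half-sided modular inclusion, the difference of the modular Hamiltonians equals a multiple of $P$ \cite{Bo,Wi,AZ}. In that setting, Ceyhan and Faulkner \cite{CF} proved Wall's conjecture \cite{Wa} that the slope of the relative entropy is given by the least energy of an extension of the state. The Quantum Null Energy Condition follows; see \cite{HoL} for another proof. Those arguments use the affine group generated by the modular flow and the translations, which is not available for a bounded region.

In conformal theories, differences of modular Hamiltonians were used to derive energy inequalities in \cite{BC}. The local temperatures of \cite{ABCH} suggest that the parabolic weight is universal at high energy. For general theories, \cite{BDL} compares powers of $\Delta_O$ with functions of $P_0$, in order to relate nuclearity conditions. We know of no earlier bound of the form \eqref{main1} or \eqref{main2}.

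The proofs combine three known ideas. The first is to compose the modular flow with translations along a complex path, as in Florig's proof of Borchers' theorem \cite{Fl}. The second is to encode a finite time interval by a conformal map of a slit plane, as in \cite{BY}. The third is to extract entropy inequalities by differentiating an interpolation bound at the boundary of a strip, as in \cite{Wil,SBT,FHSW}. To treat arbitrary states, we apply them to a perturbed Hamiltonian $P-V\geq0$, with $V$ a local observable.

\smallskip\noindent
{\it Content of this paper.} Section 2 contains two lemmas in function theory and the facts from modular theory that we use. Section 3 proves the operator inequality for standard subspaces, and Section 4 the entropy inequalities for von Neumann algebras. Section 5 applies them to Quantum Field Theory and shows that the constants are optimal. Some elementary relations are left to the appendix.

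\section{Abstract preliminaries}
Scalar products are linear in the second variable.

\subsection{Functions on a strip}
Let
\[
\Sigma=\{w\in\mathbb C:\ 0\leq\Im w<1/2\}\, .
\]
A function on $\Sigma$, with values in $\mathbb C$ or in a Hilbert space, is called \emph{regular} if it is bounded, weakly continuous, and holomorphic in the interior.

\begin{lemma}\label{three}
Let $D$ be a positive, non-singular, selfadjoint operator. Let $\eta$ be a regular function with $\eta(s)\in\Dom D^{1/2}$ for real $s$, and
\[
\sup_{s\in\mathbb R}\|D^{1/2}\eta(s)\|\leq1\, ,\qquad
\limsup_{\theta\uparrow1/2}\ \sup_{s\in\mathbb R}\|\eta(s+i\theta)\|\leq1\, .
\]
Then $\eta(w)\in\Dom D^{1/2+iw}$ for all $w\in\Sigma$, and $w\mapsto D^{1/2+iw}\eta(w)$ is regular, with norm at most one.
\end{lemma}
\begin{proof}
Let $Q_n$ be the spectral projection of $D$ for $[1/n,n]$. The function $D^{1/2+iw}Q_n\eta(w)$ is regular. Its norm is at most $1$ on the real axis, and at most $n^{1/2-\theta}\sup_s\|\eta(s+i\theta)\|$ on the line $\Im w=\theta$. Apply the three lines theorem between these two lines and let $\theta\uparrow1/2$. We get
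\[
\|D^{1/2+iw}Q_n\eta(w)\|\leq1\, ,\qquad w\in\Sigma\, ,
\]
for all $n$. This gives the statement on the domain and the bound. The scalar product of $D^{1/2+iw}\eta(w)$ with a vector in the range of some $Q_n$ is regular. By uniform approximation, the same holds for every vector.
\end{proof}

The next lemma is a weak form of Julia's boundary Schwarz lemma.

\begin{lemma}\label{julia}
Let $f:\Sigma\to\mathbb C$ be regular, with $|f|\leq1$. Suppose that $c$ is real and
\[
f(s)=1+ics+o(s)
\]
as $s\to0$ along the real axis. Then $c\geq0$.
\end{lemma}
\begin{proof}
On the boundary of the half-disc $\{|w|\leq1/4,\ \Im w\geq0\}$ we have $|1-f(w)|\leq C|w|$ for some $C$. Since $|w+i\e|\geq|w|$ for $\e>0$, the maximum principle gives $|1-f(w)|\leq C|w+i\e|$ in the half-disc. Letting $\e\to0$, we see that $g(w)=(1-f(w))/w$ is bounded there.

So $g$ is the Poisson integral of its boundary values. These are continuous at $0$, with value $-ic$. Hence $g(i\theta)\to-ic$, that is $1-f(i\theta)=c\theta+o(\theta)$, as $\theta\downarrow0$. The real part of the left-hand side is non-negative.
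\end{proof}

Given $T_+,T_->0$, we shall use the function
\begin{equation}\label{zeta}
\zeta(w)=T_+T_-\,\frac{e^{2\pi w}-1}{T_-e^{2\pi w}+T_+}\, ,\qquad
b\equiv\zeta'(0)=2\pi\,\frac{T_+T_-}{T_++T_-}\, .
\end{equation}
It maps $\Sigma$ into the closed upper half-plane and $\mathbb R$ onto $(-T_-,T_+)$, and $\zeta(0)=0$ (Identity \ref{Iz}). Note that $b=\pi T$ if $T_\pm=T$.

\subsection{Standard subspaces}
Let $H$ be a standard subspace of a complex Hilbert space $\H$: a closed real linear subspace with $H\cap iH=\{0\}$ and $H+iH$ dense. Its Tomita operator $S_H:h+ik\mapsto h-ik$ is closed on $H+iH$, with polar decomposition $S_H=J_H\Delta_H^{1/2}$. The unitaries $\Delta_H^{is}$ commute with $S_H$ and $J_H$. We set
\[
q_H(\xi)=-(\xi,\log\Delta_H\,\xi)\in(-\infty,+\infty]\, ,\qquad\xi\in H+iH\, .
\]
The spectral integral is well defined because $\xi\in\Dom\Delta_H^{1/2}$.

\begin{lemma}\label{qH}
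Let $\xi\in H+iH$ be a unit vector.
\begin{itemize}
\item[$(i)$] If $\|S_H\xi\|=1$, then $q_H(\xi)\geq0$.
\item[$(ii)$] If $K\subset H$ is standard and $\xi\in K+iK$, then $q_K(\xi)\leq q_H(\xi)$.
\item[$(iii)$] If $q_H(\xi)<\infty$ then, as $s\to0$,
\[
(\xi,\Delta_H^{is}\xi)=1-is\,q_H(\xi)+o(s)\, ,\qquad\|\Delta_H^{is}\xi-\xi\|^2=o(s)\, .
\]
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$: By Jensen's inequality, $q_H(\xi)\geq-\log\|\Delta_H^{1/2}\xi\|^2=0$.

$(ii)$: As $S_K\subset S_H$, we have $\Delta_H\leq\Delta_K$. So $\|\Delta_H^\theta\xi\|\leq\|\Delta_K^\theta\xi\|$ for $0\leq\theta\leq1/2$, by operator monotonicity. Now $q_H(\xi)=\lim_{\theta\downarrow0}(1-\|\Delta_H^\theta\xi\|^2)/2\theta$ by monotone convergence, and likewise for $K$.

$(iii)$: The spectral measure of $\log\Delta_H$ in $\xi$ has a finite first absolute moment, which gives the first relation. Its real part gives the second.
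\end{proof}

\subsection{Relative entropy and perturbations}\label{facts}
Let $\M$ be a von Neumann algebra with a separating unit vector $\Omega$, and $\omega$ the corresponding state. The modular objects $\Delta_\M$ and $J$ act on $\overline{\M\Omega}$. We write $S_\M(\f\|\omega)$ for the relative entropy of a normal state $\f$, and $\M_{sa}$ for the selfadjoint part of $\M$. We shall use the following known facts.

\smallskip\noindent
(a) \cite{Ar76} Let $\f$ be faithful, and let $\Xi=J\Xi$ be its vector in the natural cone. The relative modular operator is non-singular, and
\[
\Delta_{\f,\omega}^{1/2}\,y\Omega=Jy^*\Xi\quad(y\in\M)\, ,\qquad
S_\M(\f\|\omega)=(\Xi,\log\Delta_{\f,\omega}\,\Xi)\, .
\]
The negative part of this spectral integral is finite, as $\Xi\in\Dom\Delta_{\f,\omega}^{-1/2}$.

\smallskip\noindent
(b) \cite[Ch.\ 5]{OP} The function $\f\mapsto S_\M(\f\|\omega)$ is non-negative, convex and lower semicontinuous. Its sublevel sets are weakly compact in $\M_*$. It does not increase under restriction to a subalgebra.

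\smallskip\noindent
(c) \cite{Ar73,Pe}, \cite[Ch.\ 12]{OP} For $W\in\M_{sa}$, set $L=\log\Delta_\M+W$. Then $\Omega\in\Dom e^{L/2}$. The vector $e^{L/2}\Omega$ defines a positive functional $\omega^W$ on $\M$, and
\begin{gather}
\|e^{L/2}y\Omega\|^2=\omega^W(yy^*)\, ,\qquad y\in\M\, ,\label{pert1}\\
\log\omega^W(1)=\max_\f\,\big\{\f(W)-S_\M(\f\|\omega)\big\}\, .\label{pert2}
\end{gather}
The maximum over normal states is attained at $\omega^W/\omega^W(1)$. We call $W$ \emph{normalised for} $\M$ if $\omega^W(1)=1$; this can be arranged by adding a constant to $W$. For faithful $\f$, Petz's variational formula reads
\begin{equation}\label{petz}
S_\M(\f\|\omega)=\sup\big\{\f(W):\ W\in\M_{sa}\ \text{normalised for}\ \M\big\}\, .
\end{equation}

\smallskip\noindent
(d) Let $A$ be selfadjoint and $V$ bounded and selfadjoint. The unitary $\Gamma(t)=e^{it(A+V)}e^{-itA}$ is given by the Dyson series. So it belongs to every von Neumann algebra that contains $e^{it'A}Ve^{-it'A}$ for all $t'$ between $0$ and $t$. As $t\to0$, the quotient $(\Gamma(t)-1)/t$ stays bounded and converges $*$-strongly to $iV$.

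\smallskip
If $W$ is normalised, (c) and (d) show that the function
\begin{equation}\label{etaW}
\eta_W(w)=e^{-iwL}\Omega\, ,\qquad w\in\Sigma\, ,
\end{equation}
is norm continuous and regular. Moreover $\|\eta_W\|\leq1$, because $\theta\mapsto\|e^{\theta L}\Omega\|^2$ is convex and equals $1$ at $\theta=0$ and $\theta=1/2$. For real $s$ we have
\begin{equation}\label{vW}
\eta_W(s)=v_W(s)\Omega\, ,\qquad v_W(s)=e^{-isL}\Delta_\M^{is}\in\M\, ,
\end{equation}
where $v_W(s)$ is unitary and has derivative $-iW$ at $s=0$, in the sense of (d).

\section{The modular Hamiltonian of an inclusion}
The following theorem may be seen as a finite time version of the Borchers--Wiesbrock relation.

\begin{theorem}\label{lin}
Let $K\subset H$ be standard subspaces of $\H$, and $P$ a selfadjoint operator with $P\geq m\geq0$. Suppose that
\[
e^{itP}K\subset H\, ,\qquad -T_-<t<T_+\, .
\]
Then, with $b$ as in \eqref{zeta},
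\begin{equation}\label{lineq}
q_H(\xi)\ \geq\ q_K(\xi)+b\,\big(\xi,(P+m)\xi\big)\, ,\qquad\xi\in K+iK\, .
\end{equation}
All terms are allowed to be $+\infty$.
\end{theorem}
\begin{proof}
We may assume that $\|\xi\|=1$ and $q_H(\xi)<\infty$. Then $q_K(\xi)<\infty$ by Lemma \ref{qH}.

Since $\xi$ is not yet known to have finite energy, we introduce a cut-off. Fix $0<\e<\min(T_+,T_-)$, and let $\zeta$ and $b_\e$ be given by \eqref{zeta} with $T_\pm-\e$ in place of $T_\pm$. Let $h_0\geq0$ be smooth and even, with integral $1$ and support in $(-1/2,1/2)$. Set
\[
h(t)=\e^{-1}(h_0*h_0)(t/\e)\, ,\qquad\chi(p)=\int h(t)e^{itp}\,dt\, .
\]
Then $\chi$ is a Schwartz function, $0\leq\chi\leq1$, and $\chi\to1$ pointwise as $\e\to0$. Define
\begin{gather*}
F_w(p)=1-\chi(p)+\chi(p)\,e^{i\zeta(w)(p-m)}\, ,\\
\eta(w)=F_w(P)\,\Delta_K^{-iw}S_K\xi\, ,\qquad w\in\Sigma\, .
\end{gather*}
As $\Im\zeta(w)\geq0$ and $P\geq m$, the operator $F_w(P)$ is a contraction. As $S_K\xi\in\Dom\Delta_K^{1/2}$, the function $\eta$ is regular, and
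\[
\|\eta(s+i\theta)\|\leq\|\Delta_K^\theta S_K\xi\|\longrightarrow\|\Delta_K^{1/2}S_K\xi\|=\|\xi\|=1\, ,\qquad\theta\uparrow1/2\, .
\]

Now let $s$ be real. Then $F_s(P)=\int e^{itP}d\nu_s(t)$, where the complex measure
\[
\nu_s=\delta_0-h(t)\,dt+e^{-im\zeta(s)}\,h(t-\zeta(s))\,dt
\]
is supported in $(-T_-,T_+)$. For $t$ in this interval, the hypothesis gives $S_He^{itP}=e^{itP}S_K$ on $K+iK$. Since $S_H$ is closed and antilinear, $\eta(s)\in\Dom S_H$ and
\begin{gather*}
S_H\eta(s)=G_s(P)\,\Delta_K^{-is}\xi\, ,\\
G_s(p)=\int e^{itp}\,d\bar\nu_s(t)=1-\chi(p)+\chi(p)\,e^{i\zeta(s)(p+m)}\, .
\end{gather*}
In particular $\|\Delta_H^{1/2}\eta(s)\|\leq1$. By Lemma \ref{three}, the function
\[
f(w)=\big(J_H\xi,\ \Delta_H^{1/2+iw}\eta(w)\big)
\]
is regular and $|f|\leq1$. For real $s$ we have $\Delta_H^{1/2}\eta(s)=J_HS_H\eta(s)$, so
\[
\overline{f(s)}=\big(\Delta_H^{-is}\xi,\ G_s(P)\,\Delta_K^{-is}\xi\big)\, .
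\]

It remains to expand this at $s=0$. In norm,
\[
G_s(P)=1+isb_\e\,\chi(P)(P+m)+O(s^2)\, .
\]
By Lemma \ref{qH} $(iii)$, the scalar product of $\Delta_H^{-is}\xi-\xi$ and $\Delta_K^{-is}\xi-\xi$ is $o(s)$. Hence
\[
\big(\Delta_H^{-is}\xi,\Delta_K^{-is}\xi\big)=1-is\,q_H(\xi)+is\,q_K(\xi)+o(s)\, .
\]
Therefore $f(s)=1+ics+o(s)$, with
\[
c=q_H(\xi)-q_K(\xi)-b_\e\big(\xi,\chi(P)(P+m)\xi\big)\, .
\]
By Lemma \ref{julia}, $c\geq0$. Let $\e\to0$ and use Fatou's lemma.
\end{proof}

\begin{remark}
We may let $T_+\to\infty$, so that $b\to2\pi T_-$. If $e^{itP}H\subset H$ for all $t\geq0$ and $K=e^{iT_-P}H$, then $\log\Delta_K-\log\Delta_H=2\pi T_-P$ on a common core, by Borchers' theorem \cite{Bo}. So \eqref{lineq}, with $m=0$, is saturated in the half-sided case.
\end{remark}

\section{Entropy and energy of a state}

\subsection{Analytic families of contractions}
The next proposition plays, for arbitrary states, the role of the computation above.

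\begin{proposition}\label{disc}
Let $\Omega$ be separating for $\M$, and let $x(s)\in\M$, $s\in\mathbb R$, be contractions with $x(0)=1$. Suppose that:
\begin{itemize}
\item[$(i)$] $s\mapsto x(s)^*$ is strongly differentiable at $0$, with derivative $iA$, where $A\in\M_{sa}$;
\item[$(ii)$] $s\mapsto x(s)\Omega$ extends to a regular function $\eta$ on $\Sigma$ with $\|\eta\|\leq1$.
\end{itemize}
Then $\f(A)\leq S_\M(\f\|\omega)$ for every faithful normal state $\f$ of $\M$.
\end{proposition}
\begin{proof}
Projecting $\eta$ onto $\overline{\M\Omega}$, we may assume that $\Omega$ is cyclic. We may also assume that $S_\M(\f\|\omega)<\infty$. With the notation in (a) of Section \ref{facts},
\[
\|\Delta_{\f,\omega}^{1/2}\eta(s)\|=\|x(s)^*\Xi\|\leq1\, .
\]
By Lemma \ref{three}, the function
\[
f(w)=\big(\Xi,\ \Delta_{\f,\omega}^{1/2+iw}\eta(w)\big)
\]
is regular and $|f|\leq1$. For real $s$ we have $f(s)=(\Delta_{\f,\omega}^{-is}\Xi,\,Jx(s)^*\Xi)$. By $(i)$,
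\[
Jx(s)^*\Xi=\Xi-is\,JA\Xi+o(s)\, ,\qquad\text{and}\qquad(\Xi,JA\Xi)=\f(A)\, .
\]
The spectral measure of $\log\Delta_{\f,\omega}$ in $\Xi$ has a finite first absolute moment, and its mean is $S_\M(\f\|\omega)$. Hence
\[
f(s)=1+is\big(S_\M(\f\|\omega)-\f(A)\big)+o(s)\, ,
\]
and we conclude by Lemma \ref{julia}.
\end{proof}

\subsection{Ground states}
Let $P\geq0$ be a selfadjoint operator on $\H$ with $P\Omega=0$, and set $\alpha_t=\operatorname{Ad}e^{itP}$. Let $\N\subset B(\H)$ be a von Neumann algebra. We define the \emph{energy in $\N$} of a normal state $\f$ by
\begin{equation}\label{EN}
E_\N(\f)=\lim_{\e\downarrow0}\ \inf\big\{\psi(P):\ \|\psi|_\N-\f|_\N\|<\e\big\}\, ,
\end{equation}
where $\psi$ runs over the normal states of $B(\H)$. This quantity increases with $\N$. It has a dual description as the most energy that a measurement in $\N$ can certify.

\begin{proposition}\label{dual}
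$E_\N(\f)=\sup\{\f(V):\ V\in\N_{sa},\ P-V\geq0\}$.
\end{proposition}
\begin{proof}
On the hermitian part of $\N_*$, consider the function
\[
e(\chi)=\inf\{\psi(P):\ \psi|_\N=\chi\}\, ,\qquad\inf\emptyset=+\infty\, .
\]
It is convex, non-negative and not identically $+\infty$. Its lower semicontinuous envelope is $E_\N$. Its Legendre transform at $V\in\N_{sa}$ is
\[
\sup_\psi\,\{\psi(V)-\psi(P)\}=-\inf\operatorname{spec}(P-V)\, .
\]
By the Fenchel--Moreau theorem, $E_\N(\f)=\sup_V\{\f(V)+\inf\operatorname{spec}(P-V)\}$. Adding a constant to $V$ does not change the expression in braces, so we may require $\inf\operatorname{spec}(P-V)=0$. The claim follows.
\end{proof}

For example, let $u$ be a unitary such that $\alpha_t(u)$ is norm differentiable and belongs to $\N$ for small $t$. Then $V=P-uPu^*$ belongs to $\N$ and $P-V\geq0$. So the energy in $\N$ of the state given by $u\Omega$ is its total energy $(u\Omega,Pu\Omega)$.

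\begin{theorem}\label{nonlin}
Let $\N\subset\M$ be von Neumann algebras on $\H$, with $\Omega$ separating for $\M$. Suppose that
\[
\alpha_t(\N)\subset\M\, ,\qquad-T_-<t<T_+\, .
\]
Then every normal state $\f$ of $\M$ satisfies
\begin{equation}\label{nonlineq}
S_\M(\f\|\omega)\ \geq\ S_\N(\f\|\omega)+2\pi\,\frac{T_+T_-}{T_++T_-}\,E_\N(\f)\, .
\end{equation}
\end{theorem}
\begin{proof}
Suppose first that $\f$ is faithful. Take $V\in\N_{sa}$ with $P-V\geq0$, and $W\in\N_{sa}$ normalised for $\N$. Let $\eta_W$ and $v_W$ be given by \eqref{etaW} and \eqref{vW} for the algebra $\N$. With $\zeta$ as in \eqref{zeta}, set
\[
\eta(w)=e^{i\zeta(w)(P-V)}\,\eta_W(w)\, ,\qquad w\in\Sigma\, .
\]
As $\Im\zeta\geq0$ and $P-V\geq0$, this function is regular and $\|\eta\|\leq1$. Since $P\Omega=0$, for real $s$ we have $\eta(s)=x(s)\Omega$, where
\[
x(s)=\Gamma(\zeta(s))\;\alpha_{\zeta(s)}\big(v_W(s)\big)\, ,\qquad\Gamma(t)=e^{it(P-V)}e^{-itP}\, .
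\]
Now $\zeta(s)\in(-T_-,T_+)$. So both factors of $x(s)$ are unitaries in $\M$: the first by (d) of Section \ref{facts}, the second by hypothesis. Again by (d), and by the strong continuity of $e^{itP}$, the function $x(s)^*$ is strongly differentiable at $0$, with derivative $i(bV+W)$. Proposition \ref{disc} gives
\[
S_\M(\f\|\omega)\geq\f(W)+b\,\f(V)\, .
\]
We take the supremum over $W$ by \eqref{petz}, and over $V$ by Proposition \ref{dual}. This is \eqref{nonlineq}.

In general, apply this to the faithful state $\f_\e=(1-\e)\f+\e\omega$. By convexity, $S_\M(\f_\e\|\omega)\leq S_\M(\f\|\omega)$. The right-hand side of \eqref{nonlineq} is lower semicontinuous in the state, so we may let $\e\to0$.
\end{proof}

In dual form, the theorem compares a perturbation of the modular Hamiltonian with the same perturbation of the Hamiltonian.

\begin{corollary}
Under the same hypotheses, let $V\in\N_{sa}$, and let $\omega^V$ be the perturbed functional on $\M$. Then
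\[
-\log\omega^V(1)\ \geq\ \inf\operatorname{spec}(bP-V)\, .
\]
\end{corollary}
\begin{proof}
Call $\lambda$ the right-hand side. Then $V+\lambda\leq bP$, so
\[
\f(V)+\lambda\leq bE_\N(\f)\leq S_\M(\f\|\omega)
\]
for all $\f$. Now use \eqref{pert2}.
\end{proof}

\begin{remark}
Suppose that $\M_a=\alpha_a(\M)$ decreases with $a$. Letting $T_+\to\infty$ in \eqref{nonlineq}, we get
\[
S_{\M_a}(\f\|\omega)\geq S_{\M_{a'}}(\f\|\omega)+2\pi(a'-a)\,E_{\M_{a'}}(\f)\, ,\qquad a<a'\, .
\]
This is an integrated form of the part of the Ceyhan--Faulkner theorem \cite{CF} that asserts the existence of extensions of low energy. Here the extensions are approximate, in the sense of \eqref{EN}.
\end{remark}

\subsection{Thermal states}
Let now $\R$ be a von Neumann algebra with a cyclic and separating vector $\Omega$, and $\beta>0$. Set
\[
\alpha_t=\operatorname{Ad}\Delta_\R^{-it/\beta}\, ,
\]
so that $\omega$ is a KMS state for $\alpha$ at inverse temperature $\beta$. For a von Neumann subalgebra $\N\subset\R$ and a normal state $\f$, define
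\[
F_\N(\f)=\beta^{-1}\inf\big\{S_\R(\psi\|\omega):\ \psi|_\N=\f|_\N\big\}\, ,
\]
where $\psi$ runs over the normal states of $\R$. This is the least free energy, above equilibrium, needed to produce $\f$ on $\N$.

By (b) of Section \ref{facts}, $F_\N$ is convex and has weakly compact sublevel sets, so it is lower semicontinuous. By \eqref{pert2}, the Legendre transform of $\beta F_\N$ is $V\mapsto\log\omega^V(1)$, where $\omega^V$ is the perturbed functional on $\R$. As in Proposition \ref{dual}, it follows that
\begin{equation}\label{Fdual}
\beta F_\N(\f)=\sup\big\{\f(V):\ V\in\N_{sa}\ \text{normalised for}\ \R\big\}\, .
\end{equation}

\begin{theorem}\label{kms}
Let $\N\subset\M\subset\R$ be von Neumann algebras with $\alpha_t(\N)\subset\M$ for $|t|<T$, and set $\kappa=\tanh(\pi T/\beta)$. Then every normal state $\f$ of $\M$ satisfies
\[
S_\M(\f\|\omega)\ \geq\ (1-\kappa)\,S_\N(\f\|\omega)+\kappa\,\beta F_\N(\f)\, .
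\]
\end{theorem}
\begin{proof}
As before, we may assume that $\f$ is faithful. Take $V,W\in\N_{sa}$, with $V$ normalised for $\R$ and $W$ normalised for $\N$. Set $L=\log\Delta_\R+V$, and let $\eta_W$, $v_W$ refer to the algebra $\N$.

By \eqref{pert1}, $\|e^{L/2}\eta_W(s)\|=1$ for real $s$. Lemma \ref{three} then gives $\|e^{(1/2-\Im w)L}\eta_W(w)\|\leq1$. We also have $\|\eta_W(w)\|\leq1$. By convexity in the exponent,
\begin{equation}\label{triangle}
\|e^{aL}\eta_W(w)\|\leq1\, ,\qquad w\in\Sigma\, ,\quad0\leq a\leq1/2-\Im w\, .
\end{equation}

Define $z:\Sigma\to\Sigma$ by $\tanh\pi z(w)=\kappa\tanh\pi w$. By Identity \ref{Ik}, $z$ maps $\mathbb R$ into $(-T/\beta,T/\beta)$, and
\[
z(0)=0\, ,\qquad z'(0)=\kappa\, ,\qquad0\leq\Im z(w)\leq\Im w\, .
\]
So, by \eqref{triangle}, the function
\[
\eta(w)=e^{-iz(w)L}\,\eta_W\big(w-z(w)\big)
\]
is defined on $\Sigma$, and $\|\eta\|\leq1$. Its scalar products with vectors of bounded $L$-spectrum are regular, hence $\eta$ is regular.

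For real $s$, writing $z=z(s)$, we have $\eta(s)=x(s)\Omega$ with
\[
x(s)=\big(e^{-izL}\Delta_\R^{iz}\big)\;\alpha_{\beta z}\big(v_W(s-z)\big)\, .
\]
As $|\beta z|<T$, both factors are unitaries in $\M$. The strong derivative of $x(s)^*$ at $0$ is $i(\kappa V+(1-\kappa)W)$. By Proposition \ref{disc},
\[
S_\M(\f\|\omega)\geq(1-\kappa)\f(W)+\kappa\f(V)\, .
\]
We conclude by \eqref{petz} and \eqref{Fdual}.
\end{proof}

\section{Quantum Field Theory}
Let $O\mapsto\A(O)$ be an isotonous net of von Neumann algebras on $\H$, indexed by the double cones of $\mathbb R^{d+1}$, $d\geq1$. We assume that:
\begin{itemize}
\item there is a continuous unitary representation $U(y)=e^{i(y_0P_0-\by\cdot{\bf P})}$ of the translations, with $U(y)\A(O)U(y)^*=\A(O+y)$;
\item the joint spectrum of $(P_0,{\bf P})$ lies in the closed forward light cone;
\item there is a $U$-invariant unit vector $\Omega$, cyclic and separating for every $\A(O)$.
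\end{itemize}
Locality and Lorentz covariance are not needed. We write $q_O$ for the form of the standard subspace $H(O)=\overline{\A(O)_{sa}\Omega}$, whose modular operator is $\Delta_O$. We also set
\[
O_R(\bx)=\{y:\ |y_0|+|\by-\bx|<R\}\, ,\qquad O_R=O_R(0)\, .
\]

\subsection{The modular Hamiltonian of a double cone}
Fix $0<r<R$ and $\bx$ with $|\bx|<\rho\equiv R-r$. Let ${\bf e}$ be a unit vector with $\bx=|\bx|{\bf e}$. The null translations along $(1,\pm{\bf e})$ have the positive generators
\[
P_\pm=P_0\mp{\bf e}\cdot{\bf P}\, .
\]
For $y=t_+(1,{\bf e})+t_-(1,-{\bf e})$ we have
\[
|y_0|+|\bx+\by|=\max\big(\,\big|2t_++|\bx|\big|,\ \big|2t_--|\bx|\big|\,\big)\, .
\]
So $O_r(\bx)+y\subset O_R$ whenever
\begin{equation}\label{rect}
t_\pm\in I_\pm\, ,\qquad I_\pm=\Big(\frac{-\rho\mp|\bx|}2\, ,\ \frac{\rho\mp|\bx|}2\Big)\, .
\end{equation}
For each of the two intervals $I_\pm$, the constant $b$ in \eqref{zeta} equals $\gamma/2$, where
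\[
\gamma=\pi\,\frac{\rho^2-|\bx|^2}{\rho}\, .
\]
This is where the parabola comes from. It is proportional to the harmonic mean of the times for which a light ray stays in the double cone, towards the future and towards the past.

\begin{theorem}\label{net1}
For every $\xi\in\Dom\Delta_{O_r(\bx)}^{1/2}$,
\begin{equation}\label{offc}
q_{O_R}(\xi)\ \geq\ q_{O_r(\bx)}(\xi)+\gamma\,(\xi,P_0\xi)\, .
\end{equation}
If moreover $P_0\geq m$ on $\Omega^\perp$, then for every $\xi\in\Dom\Delta_{O_r}^{1/2}$ orthogonal to $\Omega$,
\begin{equation}\label{gap}
q_{O_R}(\xi)\ \geq\ q_{O_r}(\xi)+\pi(R-r)\,\big(\xi,(P_0+m)\xi\big)\, .
\end{equation}
\end{theorem}
\begin{proof}
Let $K=H(O_r(\bx))$, and let $H_1$ be the closed real linear span of the subspaces $e^{itP_+}K$, $t\in I_+$. By \eqref{rect},
\[
K\subset H_1\subset H(O_R)\, ,\qquad e^{itP_-}H_1\subset H(O_R)\quad(t\in I_-)\, .
\]
In particular $H_1$ is standard. We apply Theorem \ref{lin} to $K\subset H_1$ with $P_+$, and to $H_1\subset H(O_R)$ with $P_-$. Since $P_++P_-=2P_0$ as forms, \eqref{offc} follows.

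The subspaces $H(O)\cap\Omega^\perp$ are standard in $\Omega^\perp$, and their modular operators are the restrictions of the $\Delta_O$. We apply Theorem \ref{lin} to them, with $P=P_0$ and $T_\pm=R-r$. This gives \eqref{gap}.
\end{proof}

\begin{corollary}\label{loc}
Let $u\in\A(O_r(\bx))$ be unitary. Let $\f_u$ be the state given by $u\Omega$, and $E=(u\Omega,P_0u\Omega)\in[0,\infty]$ its energy. Then
\[
S_{\A(O_R)}(\f_u\|\omega)\ \geq\ \pi\,\frac{(R-r)^2-|\bx|^2}{R-r}\,E\, .
\]
\end{corollary}
\begin{proof}
The relative Tomita operator $yu\Omega\mapsto y^*\Omega$, $y\in\A(O_R)$, equals $uS_{H(O_R)}$. This gives the known formula $S_{\A(O_R)}(\f_u\|\omega)=q_{O_R}(u\Omega)$. As $\|u^*\Omega\|=1$, Lemma \ref{qH} $(i)$ gives $q_{O_r(\bx)}(u\Omega)\geq0$. Now use \eqref{offc}.
\end{proof}

If the net is local, the same entropy is at most $2\pi RE$ by \cite{Lo}. So $\f_u$ has finite relative entropy in $O_R$ if and only if it has finite energy.

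Inequality \eqref{gap} separates massive theories from massless ones. For a non-zero $\xi\in H(O_r)\cap\Omega^\perp$ with finite energy, it gives
\[
\liminf_{R\to\infty}\frac{q_{O_R}(\xi)}{R}\ \geq\ \pi(\xi,P_0\xi)+\pi m\|\xi\|^2\, .
\]
Formula \eqref{LMf} gives the limit $\pi(\xi,P_0\xi)$. So a formula of that type cannot hold for all $R$ in any theory with a mass gap, whatever the interaction.

\subsection{Entropy in a ball}
Let $\f$ be a normal state of $\A(O_R)$. For $0<\sigma\leq R$, set
\[
S_\f(\sigma)=S_{\A(O_\sigma)}(\f\|\omega)\, ,\qquad E_\f(\sigma)=E_{\A(O_\sigma)}(\f)\, ,
\]
where the energy \eqref{EN} refers to $P_0$. Let $E^\pm_\N$ denote the energy \eqref{EN} that refers to $P_\pm$.

\begin{theorem}\label{net2}
For $0<r<R$,
\begin{equation}\label{ant}
S_\f(R)\ \geq\ S_\f(r)+\pi\int_r^RE_\f(\sigma)\,d\sigma\, .
\end{equation}
Moreover, with $\N=\A(O_r(\bx))$ and $|\bx|<R-r$,
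\begin{equation}\label{antoff}
S_\f(R)\ \geq\ S_\N(\f\|\omega)+\frac\gamma2\,\big(E_\N^+(\f)+E_\N^-(\f)\big)\, .
\end{equation}
\end{theorem}
\begin{proof}
Let $\sigma<\sigma'\leq R$. Then $O_\sigma+(t,0)\subset O_{\sigma'}$ for $|t|<\sigma'-\sigma$. By Theorem \ref{nonlin},
\[
S_\f(\sigma')\geq S_\f(\sigma)+\pi(\sigma'-\sigma)E_\f(\sigma)\, .
\]
We add these inequalities along a partition of $[r,R]$. Since $E_\f$ is increasing, the supremum of the resulting lower Riemann sums is the integral in \eqref{ant}.

For \eqref{antoff}, let $\M_1$ be the von Neumann algebra generated by $e^{itP_+}\N e^{-itP_+}$, $t\in I_+$. By \eqref{rect}, Theorem \ref{nonlin} applies to $\N\subset\M_1$ with $P_+$, and to $\M_1\subset\A(O_R)$ with $P_-$. We add the two inequalities and use $E^-_{\M_1}\geq E^-_\N$.
\end{proof}

\subsection{Wave packets and optimality}
Let $\A$ be the net of the free scalar field $\phi$ of mass $m\geq0$, with $d\geq2$ if $m=0$. Let $\Phi$ be a real solution of $(\square+m^2)\Phi=0$ with smooth, compactly supported Cauchy data. Its energy density is
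\[
\langle T_{00}\rangle_\Phi=\tfrac12\big((\partial_0\Phi)^2+|\nabla\Phi|^2+m^2\Phi^2\big)\, ,
\]
and all integrals below are taken at time zero. Let $\f_\Phi$ be the coherent state with mean field $\Phi$. Its relative entropy in $O_R$ is the entropy $S_\Phi(R)$ of the wave packet \cite{CLR}.

\begin{proposition}\label{wave}
We have $E_{\f_\Phi}(\sigma)\geq\int_{B_\sigma}\langle T_{00}\rangle_\Phi\,d\by$. Consequently, for every mass,
\begin{equation}\label{cone}
S_\Phi(R)\ \geq\ \pi\int_{B_R}(R-|\by|)\,\langle T_{00}\rangle_\Phi\,d\by\, .
\end{equation}
\end{proposition}
\begin{proof}
The energy $E=E_{\f_\Phi}(\sigma)$ is finite. Take normal states $\psi_k$ that converge to $\f_\Phi$ in norm on $\A(O_\sigma)$, with $\psi_k(P_0)\to E$.

Let $X$ be one of the time zero fields $\partial_\mu\phi(f)$ or $m\phi(f)$, with $f\in C_0^\infty(B_\sigma)$ real. Then $X$ is affiliated with $\A(O_\sigma)$. Moreover $X=a(h)+a^*(h)$, where $h$ is in the domain of the inverse square root of the one-particle Hamiltonian. Hence $X^2\leq C(P_0+1)$. So the second moments $\psi_k(X^2)$ are bounded, and truncating $X$ shows that $\psi_k(X)\to\f_\Phi(X)$.

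Let $\Phi_k$ be the mean field of $\psi_k$. We have shown that $\partial_\mu\Phi_k\to\partial_\mu\Phi$ and $m\Phi_k\to m\Phi$ as distributions on $B_\sigma$. The inequality $|\psi_k(a(h))|^2\leq\psi_k(a^*(h)a(h))$ shows that the classical energy of $\Phi_k$ is at most $\psi_k(P_0)$. The first claim follows from the weak lower semicontinuity of the $L^2$ norm. Then \eqref{cone} follows from \eqref{ant}, letting $r\to0$.
\end{proof}

In the notation of \cite{LM,HLM}, the modular Hamiltonian of the unit ball has a block $M$ with $S_\Phi(1)=\pi(g,Mg)$ for Cauchy data $\langle0,g\rangle$ supported in the ball. So \eqref{cone} gives $M\geq\frac12(1-|\by|)$ on such $g$, for all masses. This complements the bound $M\leq1$ of \cite{HLM}.

\begin{proposition}\label{sharp}
For the free massless field, the constant $\gamma$ in \eqref{offc} cannot be increased, for any $R$, $r$ and $\bx$. Neither can the constant $\pi$ in \eqref{ant}, for any $r<R$.
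\end{proposition}
\begin{proof}
The point $\by_*=R\bx/\rho$ satisfies $|\by_*-\bx|=r|\bx|/\rho<r$. Let $\Phi$ have Cauchy data $\langle0,g\rangle$, with $g\neq0$ supported within a distance $\e$ of $\by_*$. For small $\e$, the one-particle vector $\Phi$ belongs to $H(O_r(\bx))$. Its energy is $E=\frac12\int g^2$. The values of the two forms on $\Phi$ are given by \eqref{LMf}, applied to the two balls. By Identity \ref{Ip},
\[
q_{O_R}(\Phi)-q_{O_r(\bx)}(\Phi)
=\gamma E+\frac{\pi\rho}{2rR}\int|\by-\by_*|^2g^2\,d\by
\leq\Big(\gamma+\frac{\pi\rho\,\e^2}{rR}\Big)E\, .
\]
Letting $\e\to0$ proves the first claim.

For $\bx=0$, the left-hand side is $S_\Phi(R)-S_\Phi(r)$ and $\gamma=\pi(R-r)$. By Proposition \ref{wave}, $E_{\f_\Phi}(\sigma)=E$ for $\sigma\geq r$. The second claim follows.
\end{proof}

\begin{remark}
Unlike \eqref{ant}, an upper bound for the entropy by the local energy cannot hold for all states. Take $d=2$, $m=0$, and Cauchy data $\langle f,0\rangle$ with $f=1$ on $B_R$. By \eqref{LMf}, the entropy in $B_R$ is a positive constant. But the energy $\frac12\int|\nabla f|^2$ can be made arbitrarily small by changing $f$ outside $B_R$.
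\end{remark}

\begin{remark}
For a massive field we obtain the parabolic weight only for excitations of small support (Corollary \ref{loc}). For extended wave packets we obtain the smaller weight in \eqref{cone}. We have not proved that $R-|\by|$ can be replaced there by $(R^2-|\by|^2)/R$.
\end{remark}

\subsection{Positive temperature}
Let now $\omega$ be a KMS state of the net for the time translations, at inverse temperature $\beta$. We work in its GNS representation, and denote by $\A(O)$ the local von Neumann algebras there. Let $\R$ be the von Neumann algebra that they generate. Theorem \ref{kms} applies to $\A(O_r)\subset\A(O_R)\subset\R$, with $T=R-r$.

\begin{corollary}
Let $V\in\A(O_r)_{sa}$, and let $\f=\omega^V/\omega^V(1)$ be the equilibrium state of $\R$ for the perturbed dynamics. Then
\[
\tanh\Big(\frac{\pi(R-r)}\beta\Big)\,S_\R(\f\|\omega)\ \leq\ S_{\A(O_R)}(\f\|\omega)\ \leq\ S_\R(\f\|\omega)\, .
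\]
\end{corollary}
\begin{proof}
By \eqref{Fdual} and \eqref{pert2},
\[
\beta F_{\A(O_r)}(\f)\geq\f(V)-\log\omega^V(1)=S_\R(\f\|\omega)\, .
\]
So the first inequality follows from Theorem \ref{kms}. The second is monotonicity.
\end{proof}

Thus the ball $B_R$ holds all the information on the perturbation, up to a fraction $2e^{-2\pi(R-r)/\beta}$. This estimate depends neither on the model nor on the strength of $V$. The factor $\beta\tanh(\pi R/\beta)$ is the value, at the centre, of the modular weight of a thermal interval $(-R,R)$ in a two-dimensional conformal theory \cite{CT}.

\section{Appendix. Elementary relations}

\begin{identity}\label{Iz}
The function $\zeta$ in \eqref{zeta} is holomorphic in a neighbourhood of $\Sigma$. It satisfies $\Im\zeta\geq0$ on $\Sigma$, $\zeta(\mathbb R)=(-T_-,T_+)$, $\zeta(0)=0$ and $\zeta'(0)=b$.
\end{identity}
\begin{proof}
The map $w\mapsto\lambda=e^{2\pi w}$ sends $\Sigma$ onto the union of the open upper half-plane and $(0,\infty)$. The M\"obius map
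\[
\lambda\mapsto T_+T_-\,\frac{\lambda-1}{T_-\lambda+T_+}
\]
has real coefficients and positive determinant, and its pole is negative. It sends $0,1,\infty$ to $-T_-,0,T_+$. Its derivative at $1$ is $T_+T_-/(T_++T_-)$.
\end{proof}

\begin{identity}\label{Ik}
Let $\kappa=\tanh(\pi T/\beta)$. The equation $\tanh\pi z=\kappa\tanh\pi w$ defines a continuous map $z:\Sigma\to\Sigma$, holomorphic in the interior and near $0$. It satisfies
\[
z(\mathbb R)=(-T/\beta,T/\beta)\, ,\quad z(0)=0\, ,\quad z'(0)=\kappa\, ,\quad0\leq\Im z(w)\leq\Im w\, .
\]
Moreover $w\mapsto w-z(w)$ maps the interior of $\Sigma$ into itself.
\end{identity}
\begin{proof}
The map $w\mapsto\tanh\pi w$ sends $\Sigma$ bijectively onto the union of the open upper half-plane and $(-1,1)$. This set is stable under multiplication by $\kappa$. This gives the existence of $z$ and its first three properties.

The harmonic function $\Im z(w)-\Im w$ is bounded and vanishes on $\mathbb R$. Its upper limit is non-positive as $\Im w\to1/2$. So it is non-positive, by the Phragm\'en--Lindel\"of principle. The last claim follows from the open mapping theorem, since $\kappa<1$ and so $w-z(w)$ is not constant.
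\end{proof}

\begin{identity}\label{Ip}
With $\rho=R-r$ and $\by_*=R\bx/\rho$,
\[
\frac{R^2-|\by|^2}R-\frac{r^2-|\by-\bx|^2}r=\frac{\rho^2-|\bx|^2}\rho+\frac\rho{rR}\,|\by-\by_*|^2\, .
\]
\end{identity}
\begin{proof}
Both sides are equal to $\rho+\dfrac{\rho}{rR}\,|\by|^2-\dfrac{2\,\bx\cdot\by}r+\dfrac{|\bx|^2}r$.
\end{proof}

\end{document}
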